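\documentclass{amsart}

\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\C\mathbb P}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Bloch invariants by filling vertices]{Bloch invariants of
hyperbolic 3-manifolds by filling vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Yang proved that all degree one ideal triangulations of a
finite volume hyperbolic 3-manifold $M$ give the same element $\beta(M)$
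of the Bloch group. We give a short proof from the five term relation
and singular homology. Each vertex that is not at a cusp is cut off and
replaced by a chain in a ball or a solid torus. This does not change the
sum of cross ratios, and it turns the triangulation into a fundamental
cycle of $M$.

We also give an elementary proof of their theorem that a multiple of
$\beta(M)$ is defined over the invariant trace field.
\end{abstract}
\maketitle

\section{Introduction}

Consider a complete oriented hyperbolic 3-manifold $M=\H^3/\Gamma$ of
finite volume, with or without cusps. The simplices of a degree one ideal
triangulation of $M$ (sect.~\ref{triang}) have cross ratio parameters
$z_1,\dots,z_n$, and one can add these in the pre-Bloch group $\P(\C)$.
The main theorem of Neumann and Yang \cite[Theorem 1.1]{NY} is as follows.

\begin{theorem}\label{main}
There is an element $\beta(M)\in\P(\C)$, defined without using a
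triangulation, such that $\sum_{i=1}^n[z_i]=\beta(M)$ for every degree one
ideal triangulation of $M$. This element belongs to the Bloch group
$\B(\C)$.
\end{theorem}

The difficulty is that such triangulations are very general. The
underlying complex need not be homeomorphic to $M$ or to its end
compactification, simplices may overlap, and vertices may lie anywhere on
the sphere at infinity. Thus the familiar argument by 2--3 moves
(sketched in \cite{GZ}) does not apply.

Our proof runs as follows. Label the points of $\H^3$ equivariantly by
points of $\CP^1$, giving the points of each cusp horoball its centre as
label. The cross ratio of labels is a singular 3-cocycle on $M$ relative
to the cusps, and $\beta(M)$ is its value on the fundamental class. Now
take a vertex of an ideal triangulation, lying at a point $p$ that is not
a cusp point. Its link lifts to a ball or a solid torus in $\H^3/\Gamma_p$,
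where $\Gamma_p$ is the stabilizer of $p$, so it bounds a 3-chain there.
By the five term relation this chain has the same sum of cross ratios as
the cone from $p$ on the link, so we may put it in place of the cone.
All of this happens in a set of small volume. The resulting cycle
therefore still has degree one, and is a fundamental cycle. Finally,
$\beta(M)\in\B(\C)$ because the image of the cocycle in $\C^*\wedge\C^*$
is an explicit coboundary.

The proof in \cite{NY} computes the homology of the $\Gamma$-coinvariants
of the complex of configurations in $\CP^1$, using relative group homology
and two spectral sequences. It identifies the generator by deforming
simplices to infinity, and obtains membership in $\B(\C)$ from the work of
Dupont and Sah \cite{DS} on the homology of $\PGL(2,\C)$. Kuessner
\cite{Ku} extends that computation to negatively curved manifolds.
Cisneros-Molina and Jones \cite{CJ} gave a simpler proof, in which
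$\beta(M)$ is a characteristic class in the homology of the classifying
space of $\SL(2,\C)$ for a family of subgroups (see also \cite{AC}). The
proof below needs no group homology or classifying spaces, and it works
directly with the given triangulation.

Several ingredients are old. That stabilizers of non-cusp points have
no second homology is also a key point of \cite[Proposition 3.2]{NY}.
Equivariant labels, and the freedom to change them, appear in
\cite[Section 8]{NY} and as the decorations of \cite{Z1,GTZ}. The
determinant identity of section~\ref{completion} is a standard one; see
\cite{DZ,GTZ,BFG}. What we add is the filling argument of
section~\ref{filling}, which replaces the homological algebra.

The same definition of $\beta(M)$ gives an easy proof of the second
theorem of \cite{NY}. Let $k$ be the invariant trace field of $M$, which
is generated by the squares of the traces of elements of $\Gamma$.

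\begin{theorem}\label{field}
The element $4\beta(M)$ is in the image of $\P(k)\to\P(\C)$. Consequently
$\beta(M)\otimes1$ is in the image of
$\B(k)\otimes\Q\to\B(\C)\otimes\Q$.
\end{theorem}

The original proof uses a descent theorem for Bloch groups of number
fields \cite{NY2}, and Zickert \cite{Z2} has finer results by $K$-theory.
We use instead the cocycle on flags of Bergeron, Falbel and Guilloux
\cite{BFG}. We do not reprove the Chern--Simons formula of \cite{NY} (but
see Remark~\ref{compact}), or the integral statement over subfields in
\cite[Theorem 6.1]{NY}.

\section{Preliminaries}

\subsection{Cusps and degree one ideal triangulations}\label{triang}
Write $\pi\colon\H^3\to M$ for the projection and
$\overline\H^3=\H^3\cup\CP^1$. We use the following standard facts. The
stabilizer $\Gamma_p$ of a point $p\in\CP^1$ is trivial, or is generated by
one loxodromic element, or is a rank two group of parabolic elements. In
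the last case $p$ is a \emph{cusp point}. There is a $\Gamma$-invariant
family of disjoint closed horoballs $U_p$, one centred at each cusp point.
We fix such a family and let $U\subset M$ be its image, which is empty if
$M$ is compact. The group $H_3(M,U)$ is infinite cyclic, generated by the
fundamental class $[M]$, and it maps isomorphically to $H_3(M,M-x)$ for
every $x\in M-U$. So a 3-cycle of $(M,U)$ represents $[M]$ as soon as it
has degree one over a single point of $M-U$.

Let $Y$ be a complex made from finitely many tetrahedra by gluing their
faces in pairs, such that the complement $Y-Y^{(0)}$ of the vertices is an
oriented manifold. Following \cite{NY}, a continuous map
$f\colon Y-Y^{(0)}\to M$ is a \emph{degree one ideal triangulation} if
\begin{itemize}
\item on each tetrahedron $S$ we have $f=\pi\circ f_S$ away from the
vertices, where $f_S$ maps $S$ continuously to an ideal simplex in
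$\overline\H^3$ and is a bijection on vertices;
\item $f$ has degree one over almost every point of $M$.
\end{itemize}
The ideal simplices may be flat, but each has four distinct vertices. If
$p_0,\dots,p_3$ are the images of the vertices of $S$, in an order
compatible with the orientation of $Y$, the \emph{parameter} of $S$ is
$$[p_0:p_1:p_2:p_3]=\frac{(p_2-p_1)(p_3-p_0)}{(p_2-p_0)(p_3-p_1)}.$$

Pull back the covering $\pi$ along $f$ and restore the vertices of the
lifted tetrahedra. This gives a complex $\widehat Y$ on which $\Gamma$
acts, freely away from the vertices, with quotient $Y$. The translates of
the maps $f_S$ fit together to an equivariant map
$\hat f\colon\widehat Y\to\overline\H^3$.

\subsection{Bloch group}
For a subfield $K\subset\C$, the \emph{pre-Bloch group} $\P(K)$ has
generators $[z]$ with $z\in K-\{0,1\}$, and relations
\begin{gather}
[x]-[y]+\Bigl[\frac yx\Bigr]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]
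+\Bigl[\frac{1-x}{1-y}\Bigr]=0\qquad(x\ne y),\label{five}\\
[x]=-[1/x]=-[1-x].\label{sym}
\end{gather}
The \emph{Bloch group} $\B(K)$ is the kernel of
$$\lambda\colon\P(K)\to K^*\wedge_\Z K^*,\qquad
\lambda[z]=2\bigl(z\wedge(1-z)\bigr).$$

\subsection{The cross ratio cocycle}
For a function $c$ on tuples of elements of a set, put
$$\delta c(x_0,\dots,x_m)=\sum_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_m).$$
Call $c$ \emph{alternating} if it changes sign under transpositions and
vanishes on tuples with a repeated entry. In that case $\delta c$ also
vanishes on tuples with a repeated entry, since the only two terms that
can be nonzero cancel.

For $p_0,\dots,p_3\in\CP^1$ let $b(p_0,\dots,p_3)\in\P(\C)$ be the class of
$[p_0:p_1:p_2:p_3]$ if the points are distinct, and zero otherwise. The
function $b$ is $\PGL(2,\C)$-invariant, and it is alternating by
(\ref{sym}). The left side of (\ref{five}) is $\delta b(0,\infty,1,x,y)$, so
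\begin{equation}\label{cocycle}
\delta b=0.
\end{equation}
For a map $\phi$ from a set $X$ to $\CP^1$ we write
$b_\phi(x_0,\dots,x_3)=b(\phi x_0,\dots,\phi x_3)$.

\begin{lemma}\label{prism}
For any two maps $\phi,\psi\colon X\to\CP^1$ we have
$b_\psi-b_\phi=\delta h$, where
$$h(x_0,x_1,x_2)=\sum_{i=0}^2(-1)^i\,
b(\phi x_0,\dots,\phi x_i,\psi x_i,\dots,\psi x_2).$$
If $X$ is a $\Gamma$-set and $\phi,\psi$ are equivariant, then $h$ is
$\Gamma$-invariant.
\end{lemma}

\begin{proof}
This is the usual decomposition of a prism into simplices. Expand
$$0=\sum_{i=0}^3(-1)^i\,
\delta b(\phi x_0,\dots,\phi x_i,\psi x_i,\dots,\psi x_3).$$
The terms that involve all of $x_0,\dots,x_3$ telescope to
$b_\psi-b_\phi$, and the others add up to $-\delta h$.
\end{proof}

\section{The fundamental class and the invariant}\label{definition}

A \emph{labelling} is a $\Gamma$-equivariant map
$\phi\colon\H^3\to\CP^1$, not assumed continuous, that takes the value $p$
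on each horoball $U_p$. Since $\Gamma$ acts freely on $\H^3$, we may
prescribe $\phi$ arbitrarily on one point of each orbit outside the
horoballs.

A $\Gamma$-invariant function on tuples of points of $\H^3$ gives a singular
cochain on $M$: lift a simplex and evaluate on its vertices. This
construction commutes with $\delta$. So $b_\phi$ is a 3-cocycle on $M$ with
values in $\P(\C)$. A simplex in $U$ lifts into a single horoball, where
$\phi$ is constant. Hence $b_\phi$ is a cocycle of the pair $(M,U)$.

\begin{definition}
The \emph{Bloch invariant} of $M$ is $\beta(M)=b_\phi([M])\in\P(\C)$.
\end{definition}

This depends only on $M$. Indeed, for two labellings the cochain $h$ of
Lemma~\ref{prism} vanishes on simplices in $U$, so the two cocycles are
cohomologous in $(M,U)$. The choice of horoballs does not matter either,
because a labelling remains a labelling when they are shrunk.

\begin{remark}\label{compact}
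Let $M$ be compact, and let $\phi$ send a set of orbit representatives to
one point $q$. Then $b_\phi$ is the pull-back of the group cocycle
$b(g_0q,\dots,g_3q)$. So $\beta(M)$ is the image of $[M]$ under
$H_3(\Gamma)\to H_3(\PGL(2,\C))\to\P(\C)$. This is the description used in
\cite[Section 7]{NY} to compute the Chern--Simons invariant.
\end{remark}

\section{Filling the vertices}\label{filling}

Fix a labelling $\phi$ and a degree one ideal triangulation
$f\colon Y-Y^{(0)}\to M$ with parameters $z_1,\dots,z_n$. We first look at
$f$ near a vertex.

\begin{lemma}\label{corner}
Let $\hat v$ be a vertex of $\widehat Y$, let $p=\hat f(\hat v)$, and let
$\epsilon>0$. There is a $\Gamma_p$-invariant set $W\subset\H^3$ with
$\vol(W/\Gamma_p)<\epsilon$ such that:
\begin{enumerate}
\item in every sufficiently fine barycentric subdivision of $\widehat Y$,
the closed star of $\hat v$, with $\hat v$ removed, is mapped into $W$ by
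$\hat f$;
\item $W\subset U_p$ if $p$ is a cusp point, and $H_2(W/\Gamma_p)=0$
otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Use upper half space coordinates $(z,t)$ with $p=\infty$. If $\Gamma_p$ is
loxodromic, put its other fixed point at $0$. The tetrahedra containing
$\hat v$ form finitely many orbits under the stabilizer of $\hat v$, which is
a subgroup of $\Gamma_p$. A set of representatives is mapped into some
cylinder $|z|\le R$. By continuity, for any $T>0$, small corners of these
representatives at $\hat v$ are mapped into $\{|z|\le R,\ t\ge T\}$. So (1)
holds for any $\Gamma_p$-invariant set $W$ containing this region. Take
$$W=\begin{cases}
\{|z|\le R,\ t\ge T\}&\text{if $\Gamma_p$ is trivial,}\\
\{|z|\le Rt/T\}&\text{if $\Gamma_p$ is loxodromic,}\\
\{t\ge T\}&\text{if $p$ is a cusp point.}
\end{cases}$$
Then $W/\Gamma_p$ is respectively contractible, a solid torus, or a cusp
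neighbourhood. In each case its volume is a constant times $T^{-2}$, so any
large $T$ will do.
\end{proof}

\begin{proposition}\label{equal}
$\sum_{i=1}^n[z_i]=\beta(M)$.
\end{proposition}

\begin{proof}
For each vertex $v$ of $Y$ choose a lift $\hat v$ and a set $W_v$ as in
Lemma~\ref{corner}, so that the volumes of the sets $\pi(W_v)$ add up to
less than $\vol(M-U)$. Subdivide $Y$ barycentrically until it is a
simplicial complex in which the old vertices have disjoint closed stars
satisfying Lemma~\ref{corner}(1). Order the vertices, with the old ones
first. The fundamental cycle of the subdivision is
$$Y'=Y_0+\sum_v v*L_v .$$
Here $v$ runs over the old vertices, $v*L_v$ is the cone from $v$ on the
2-cycle $L_v$ given by its link, and the chain $Y_0$ avoids the old
vertices. Thus $\partial Y_0=-\sum_vL_v$.

\smallbreak\noindent{\bf Subdivision does not change the sum.}
We define two equivariant maps $\psi,\psi'$ from the vertices of the
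subdivided $\widehat Y$ to $\CP^1$. On old vertices both equal $\hat f$. For a
new vertex $w$ put $\psi(w)=\phi(\hat f(w))$, and let $\psi'(w)$ be the image
under $\hat f$ of a vertex of the smallest old cell containing $w$. This
last choice can be made equivariantly, since $\Gamma$ acts freely on new
vertices. Evaluating on lifts makes $b_\psi$ and $b_{\psi'}$ simplicial
cocycles on the subdivided $Y$, and they are cohomologous by
Lemma~\ref{prism}.

In the $i$-th old tetrahedron, the small tetrahedra on which $\psi'$ takes
four different values have signed count one (Sperner's lemma). They
contribute $[z_i]$ to $b_{\psi'}(Y')$, and the others contribute zero. Hence
\begin{equation}\label{split}
\sum_i[z_i]=b_{\psi'}(Y')=b_\psi(Y')
=b_\phi(f_*Y_0)+\sum_vb_\psi(v*L_v).
\end{equation}

\smallbreak\noindent{\bf Replacing the cones.}
Fix an old vertex $v$ and let $p=\hat f(\hat v)$. If $p$ is a cusp point
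then $W_v\subset U_p$. In this case $f_*L_v$ lies in $U$, and
$b_\psi(v*L_v)=0$ because $\psi$ equals $p$ on the whole star of $\hat v$.

Suppose $p$ is not a cusp point. The link of $v$ is the quotient of the
link of $\hat v$ by a subgroup of $\Gamma_p$, so $\hat f$ induces a lift of
$f_*L_v$ to a 2-cycle in $W_v/\Gamma_p$. By Lemma~\ref{corner}(2) this cycle
is $\partial C$ for some singular 3-chain $C$ in $W_v/\Gamma_p$. The function
$$a(x_0,x_1,x_2)=b(p,\phi x_0,\phi x_1,\phi x_2)$$
is $\Gamma_p$-invariant, so it is a 2-cochain on $W_v/\Gamma_p$. Equation
(\ref{cocycle}), applied to $(p,\phi x_0,\dots,\phi x_3)$, says that
$\delta a=b_\phi$. If $C_v$ denotes the image of $C$ in $M$, we therefore
have $\partial C_v=f_*L_v$ and
$$b_\psi(v*L_v)=a(\partial C)=b_\phi(C_v).$$

Now put $Z=f_*Y_0+\sum C_v$, with the sum over the old vertices that are not
at cusp points. Then $\partial Z$ lies in $U$, and (\ref{split}) becomes
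$$\sum_i[z_i]=b_\phi(Z).$$

\smallbreak\noindent{\bf The new cycle is fundamental.}
By our choice of volumes there is a point $x\in M-U$, outside all the sets
$\pi(W_v)$, over which $f$ has degree one. The chains $C_v$ miss $x$, and so
do the images under $f$ of the punctured stars of the old vertices. Hence $Z$
has the same degree over $x$ as $f$. Thus $Z$ represents $[M]$, and
$b_\phi(Z)=\beta(M)$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{completion}

We still have to check that $\lambda(\beta(M))=0$. Only countably many
points of $\CP^1$ have nontrivial stabilizer, so we can choose a point $q$
with trivial stabilizer. Let $\Omega$ consist of the orbit $\Gamma q$ and
the cusp points, and take a labelling $\phi$ with values in $\Omega$.

The group $\Gamma\subset\PSL(2,\C)$ acts on $(\C^2-0)/{\pm1}$, and a parabolic
element fixes $\pm u$ whenever it fixes the line through $u$. So we can
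assign to each $p\in\Omega$, equivariantly, a vector $\pm u_p$ spanning the
line $p$. For distinct $p_i,p_j\in\Omega$ put
$d_{ij}=\det(u_{p_i},u_{p_j})$. Up to sign this is well defined, symmetric and
$\Gamma$-invariant. Signs do not matter in $\C^*\wedge\C^*$, because every
element of $\C^*$ is a square; for the same reason $y\wedge y=0$. Hence
$$\nu(p_0,p_1,p_2)=d_{01}\wedge d_{12}+d_{12}\wedge d_{02}+d_{02}\wedge d_{01},$$
extended by zero to triples with a repeated entry, is an alternating
$\Gamma$-invariant function on $\Omega^3$.

Let $p_0,\dots,p_3\in\Omega$ be distinct, with cross ratio $z$. Then
$$z=\pm\frac{d_{03}d_{12}}{d_{02}d_{13}},\qquad
1-z=\pm\frac{d_{01}d_{23}}{d_{02}d_{13}}.$$
Expanding, and sorting the twelve terms by the index they omit, gives
\begin{align*}
z\wedge(1-z)
={}&(d_{12}\wedge d_{23}+d_{23}\wedge d_{13}+d_{13}\wedge d_{12})\\
&-(d_{02}\wedge d_{23}+d_{23}\wedge d_{03}+d_{03}\wedge d_{02})\\
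&+(d_{01}\wedge d_{13}+d_{13}\wedge d_{03}+d_{03}\wedge d_{01})\\
&-(d_{01}\wedge d_{12}+d_{12}\wedge d_{02}+d_{02}\wedge d_{01})
=\delta\nu(p_0,\dots,p_3).
\end{align*}
So $\lambda\circ b=2\,\delta\nu$ on all of $\Omega^4$, both sides being zero
when an entry is repeated. Composing with $\phi$ turns $\nu$ into a 2-cochain
$\nu_\phi$ on $M$ that vanishes on simplices in $U$. Therefore
$\lambda(\beta(M))=2\,\delta\nu_\phi([M])=0$. Together with
Proposition~\ref{equal}, this proves Theorem~\ref{main}.\qed

\section{The field of definition}

For Theorem~\ref{field} we need one fact about the invariant trace field
$k$ (see \cite[Chapter 3]{MR}). Let $\Gamma^{(2)}\subset\Gamma$ be the subgroup
generated by squares. Then the $k$-span $A$ of its preimage in $\SL(2,\C)$ is a
quaternion algebra over $k$, and $A\otimes_k\C=M_2(\C)$.

Since $\Gamma^{(2)}$ is normal, $\Gamma$ acts by conjugation on the elements of
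trace zero in $A$, which form a $k$-structure on $\mathfrak{sl}(2,\C)$. So
$\Gamma$ acts on the projective plane of $\mathfrak{sl}(2,\C)$ by maps defined
over $k$. The nilpotent matrices form a smooth invariant conic $Q$, also
defined over $k$. We identify $Q$ equivariantly with $\CP^1$ by sending a
matrix to its kernel.

By projective invariance, $b$ makes sense on any pencil of lines and on any
smooth conic. Projection from a point $x$ of a smooth conic, with $x$ itself
sent to the tangent line, is an isomorphism onto the pencil at $x$. It
therefore preserves $b$.

A \emph{flag} is a pair $(x,\ell)$ of a point and a line through it. Call
flags $F_i=(x_i,\ell_i)$ \emph{generic} if $x_j\notin\ell_i$ for $i\neq j$ and no
three of the $x_i$ are collinear. Write $m_{ij}$ for the line $x_ix_j$, and put
$m_{ii}=\ell_i$. For four generic flags let
$$\omega(F_0,\dots,F_3)=\sum_{i=0}^3b(m_{i0},m_{i1},m_{i2},m_{i3}),$$
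with the $i$-th term computed in the pencil at $x_i$. This function and the
next lemma are taken from \cite[Section 3]{BFG}; we include a proof.

\begin{lemma}\label{flags}
We have $\delta\omega=0$ on any five generic flags. The tangent flags of $Q$
at distinct points $p_0,\dots,p_3$ are generic, and $\omega$ takes the value
$4\,b(p_0,\dots,p_3)$ on them.
\end{lemma}

\begin{proof}
By (\ref{cocycle}) in the pencil at $x_i$, the terms of $\delta\omega$ coming
from that pencil add up to
$-(-1)^ib(m_{i0},\dots,\widehat{m_{ii}},\dots,m_{i4})$. The five points lie on a
smooth conic. By projection from $x_i$, this expression equals
$-(-1)^ib(x_0,\dots,\widehat{x_i},\dots,x_4)$ computed on that conic. The sum
over $i$ is zero, again by (\ref{cocycle}). For tangent flags, genericity
holds because a line meets $Q$ in two points counted with multiplicity, and
projection from $p_i$ shows that each term of $\omega$ is $b(p_0,\dots,p_3)$.
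\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Suppose first that $M$ has cusps. A cusp point is $k$-rational on $Q$, being the
line in $\mathfrak{sl}(2,\C)$ fixed by a parabolic element of $\Gamma$.
Projecting from one cusp point shows that the cross ratio of any four of them
lies in $k$. A labelling whose values are all cusp points then shows that
$\beta(M)$ itself comes from $\P(k)$.

Now let $M$ be compact. Triangulate it as a simplicial complex with ordered
vertices, and lift the triangulation to $\H^3$. Choose $\phi$ so that the
vertices of each lifted tetrahedron have distinct labels, and let $\Phi(w)$ be
the tangent flag of $Q$ at $\phi(w)$. Next choose $k$-rational flags $\Psi(w)$,
equivariantly, so that the eight flags $\Phi(w),\Psi(w)$ at the vertices of each
lifted tetrahedron are generic. This can be done one orbit at a time. A vertex
$w$ lies in finitely many tetrahedra, none of which contains another point of
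its orbit. So $\Psi(w)$ only has to avoid a proper Zariski closed set of flags,
and the $k$-rational flags are Zariski dense.

By Lemma~\ref{flags}, the computation of Lemma~\ref{prism} applies on each
tetrahedron with $\omega,\Phi,\Psi$ in place of $b,\phi,\psi$. Hence
$$4\beta(M)=\omega_\Phi([M])=\omega_\Psi([M]),$$
and all cross ratios occurring on the right lie in $k$.

In both cases $4\beta(M)$ is the image of some $\alpha\in\P(k)$. By
Theorem~\ref{main}, $\lambda(\alpha)$ maps to zero in $\C^*\wedge\C^*$. After
tensoring with $\Q$, the map $k^*\wedge k^*\to\C^*\wedge\C^*$ is the exterior square
of an injective map of vector spaces, so it is injective. Thus
$\lambda(\alpha)$ is torsion, and a positive multiple of $\alpha$ lies in $\B(k)$.
\end{proof}

\end{document}
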